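\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\rr{\mathbb R}
\def\la{\lambda}
\def\al{\alpha}
\def\cP{\mathcal P}

\title{Unimodality via translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Pak and Panova on
unimodality of partitions in a rectangle with $r$ marked corners. The case
$r=0$ is Sylvester's theorem on $q$-binomial coefficients, which we do not
assume. The only tool is a degree bound for translation invariant
polynomials, proved by one substitution. The same substitution and three
small tables give strict unimodality of the diagonal $q$-binomial
coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

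\noindent
A finite sequence is \emph{unimodal} if it weakly increases up to some term
and weakly decreases from there on. It is \emph{symmetric} if it equals its
own reversal. The classical example comes from the
\emph{$q$-binomial coefficient}
\begin{equation}\label{eq:qbin}
\binom{\ell+m}{m}_q \,=\, \prod_{i=1}^{\ell}\frac{1-q^{m+i}}{1-q^i}
\,=\, \sum_{n=0}^{\ell m} p_n(\ell,m)\,q^n .
\end{equation}
Here $p_n(\ell,m)$ is the size of the set $\cP_n(\ell,m)$ of partitions
of~$n$ into at most $\ell$ parts, each at most~$m$. Sylvester~\cite{Syl}
proved that these coefficients are unimodal, confirming a conjecture of
Cayley. Later proofs use the hard Lefschetz theorem~\cite{S1}, linear
algebra~\cite{Pro} or explicit combinatorics~\cite{OH}; see~\cite{S2} for a
survey.

Pak and Panova~\cite{PP1} extended Sylvester's theorem in two directions by
means of Kronecker coefficients. For a partition~$\la$, let $v(\la)$ be the
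number of its distinct nonzero parts, that is, the number of corners of its
Young diagram. Their main result is the following.

\begin{thm}[Pak--Panova]\label{t:main}
Fix integers $\ell,m\ge1$ and $r\ge0$. The numbers
$$
p_n(\ell,m,r)\,=\sum_{\la\in\cP_n(\ell,m)}\binom{v(\la)}{r},
\qquad r\le n\le \ell m,
$$
form a symmetric unimodal sequence.
\end{thm}

Their second result makes the inequalities strict for a square.

\begin{thm}[Pak--Panova]\label{t:strict}
If $m\ge7$, then the numbers $a_n=p_n(m,m)$ satisfy
$$
a_1<a_2<\ldots<a_{\lfloor m^2/2\rfloor}=a_{\lceil m^2/2\rceil}
>\ldots>a_{m^2-2}>a_{m^2-1}.
$$
\end{thm}

The purpose of this note is to prove Theorem~\ref{t:main} from first
principles in about a page. We realize its terms as dimensions of spaces of
homogeneous polynomials, and show that past the middle degree the operator
$D=\partial/\partial x_1+\ldots+\partial/\partial x_\ell$ embeds each space
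in the preceding one. A polynomial killed by~$D$ depends only on the
differences of its arguments. We substitute $x_i=1/(t+a_i)$, so that these
differences are $O(t^{-2})$, and clear denominators. The result is a
polynomial in~$t$ which tends to zero at infinity, and is therefore zero.

The shortest earlier route we know reduces Theorem~\ref{t:main} to
Sylvester's theorem, which then needs its own proof. Our argument treats all
$r$ at once. It uses no representation theory, raising operator, commutation
relation, inner product, $q$-identity or induction. The substitution comes
from the classical theory of covariants, and the count of marked partitions
is also known. What we contribute is the observation that these two facts
suffice. Section~\ref{s:fin} gives the attributions and a comparison with
other proofs.

Section~\ref{s:def} fixes the notation. The degree bound is the Main Lemma
of Section~\ref{s:main}, and Theorem~\ref{t:main} is deduced from it in
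Section~\ref{s:app}. Section~\ref{s:strict} proves Theorem~\ref{t:strict},
and is not needed for Theorem~\ref{t:main}.

\section{Definitions, notation and examples}\label{s:def}

\subsection{Marked partitions}
We pad each $\la\in\cP_n(\ell,m)$ with zeros so that it has $\ell$ entries.
An \emph{$r$-marking} of~$\la$ is a choice of $r$ of its $v(\la)$ nonzero part
sizes. Thus $p_n(\ell,m,r)$ counts the $r$-marked partitions in
$\cP_n(\ell,m)$.

\subsection{Polynomials}
All polynomials have real coefficients. We write
$x^\al=x_1^{\al_1}\cdots x_\ell^{\al_\ell}$, and $\deg_i f$ for the degree
of $f$ in~$x_i$. The derivation
$$
D\,=\,\frac{\partial}{\partial x_1}+\ldots+\frac{\partial}{\partial x_\ell}
$$
lowers the total degree by one, raises no $\deg_i$, and commutes with
permutations of the variables. Taylor's formula reads
\begin{equation}\label{eq:taylor}
f(x_1+s,\ldots,x_\ell+s)\,=\,\sum_{j\ge0}\frac{s^j}{j!}\,
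(D^jf)(x_1,\ldots,x_\ell).
\end{equation}
Hence $Df=0$ exactly when $f$ is \emph{translation invariant}, meaning that
adding the same number to all its arguments does not change its value.

\subsection{An example}\label{ss:ex}
Take $\ell=m=2$ and $r=1$, and show the marked size by a bar. The marked
partitions match the monomials with $\deg_1\le1$ and $\deg_2\le2$:
$$
\begin{array}{c|c|c|c}
n=1&n=2&n=3&n=4\\ \hline
\rule{0pt}{2.6ex}(\bar1,0)&(\bar2,0),\ (\bar1,1)&(\bar2,1),\ (2,\bar1)&(\bar2,2)\\
1&x_1,\ \ x_2&x_1x_2,\ \ x_2^2&x_1x_2^2
\end{array}
$$
The sequence is $1,2,2,1$, and $D$ is injective in degrees $2$ and~$3$.

\section{Main Lemma}\label{s:main}

\noindent
Fix integers $m_1,\ldots,m_\ell\ge0$, and put $N=m_1+\ldots+m_\ell$.

\begin{lemma}[Main Lemma]\label{l:main}
Let $f(x_1,\ldots,x_\ell)$ be a homogeneous polynomial of degree $d>N/2$ with
$\deg_i f\le m_i$ for all~$i$. If $Df=0$, then $f=0$.
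\end{lemma}

\begin{proof}
Take any nonzero real numbers $a_1,\ldots,a_\ell$. Since $\deg_i f\le m_i$,
the function
\begin{equation}\label{eq:F}
F(t)\,=\,f\Bigl(\frac1{t+a_1},\ldots,\frac1{t+a_\ell}\Bigr)\,
\prod_{i=1}^{\ell}(t+a_i)^{m_i}
\end{equation}
is a polynomial in~$t$. By translation invariance, we may subtract $1/t$ from
every argument of~$f$. The new arguments are
\begin{equation}\label{eq:z}
z_i\,=\,\frac1{t+a_i}-\frac1t\,=\,\frac{-a_i}{t\,(t+a_i)}\,=\,O(t^{-2})
\qquad\text{as } t\to\infty.
\end{equation}
Thus $F(t)=O(t^{N-2d})$. A polynomial which tends to zero at infinity is
zero, so $F=0$. Putting $t=0$ in~\eqref{eq:F} gives
$f(1/a_1,\ldots,1/a_\ell)=0$. As the $a_i$ were arbitrary, $f=0$.
\end{proof}

\section{Applications of the Main Lemma}\label{s:app}

\subsection{$q$-binomial coefficients}
We begin with the case $r=0$, which shows the method in its plainest form.
Let $V_n=V_n(\ell,m)$ be the space of homogeneous symmetric polynomials of
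degree~$n$ in $x_1,\ldots,x_\ell$ with all $\deg_i\le m$. The monomial
symmetric polynomials indexed by $\cP_n(\ell,m)$ form a basis, so
$\dim V_n=p_n(\ell,m)$.

\begin{cor}[Sylvester]\label{c:syl}
The coefficients of $\binom{\ell+m}{m}_q$ are symmetric and unimodal.
\end{cor}

\begin{proof}
Replacing each entry $\la_i$ by $m-\la_i$ and reversing the order shows that
$\dim V_n=\dim V_{\ell m-n}$. By the Main Lemma, $D:V_n\to V_{n-1}$ is
injective for $n>\ell m/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}
We may assume $r\le\ell$, since otherwise all terms are zero. Set
$$
m_1=\ldots=m_r=m-1,\qquad m_{r+1}=\ldots=m_\ell=m,
\qquad\text{so that}\quad N=\ell m-r.
$$
Let $W_d$ be the space of homogeneous polynomials of degree~$d$ which satisfy
$\deg_i\le m_i$ for all~$i$, are alternating in $x_1,\ldots,x_r$, and are
symmetric in $x_{r+1},\ldots,x_\ell$. A basis of $W_d$ is obtained by
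antisymmetrizing in the first block of variables, and symmetrizing in the
second, the monomials $x^\al$ of degree~$d$ with
\begin{equation}\label{eq:alpha}
m-1\ge\al_1>\ldots>\al_r\ge0,\qquad m\ge\al_{r+1}\ge\ldots\ge\al_\ell\ge0.
\end{equation}

Given such an $\al$, sort the numbers
$$
\al_1+1,\ \ldots,\ \al_r+1,\ \ \al_{r+1},\ \ldots,\ \al_\ell
$$
into a partition $\la\in\cP_{d+r}(\ell,m)$, and mark the sizes
$\al_1+1,\ldots,\al_r+1$. This is a bijection onto the $r$-marked partitions.
Indeed, the marked sizes determine $\al_1,\ldots,\al_r$, and deleting one
copy of each of them from $\la$ leaves $\al_{r+1},\ldots,\al_\ell$. Hence
$$
\dim W_d\,=\,p_{d+r}(\ell,m,r),
$$
and the sequence in the theorem is $\dim W_0,\ldots,\dim W_N$.

Replacing each $\al_i$ by $m_i-\al_i$ and reversing both blocks
preserves~\eqref{eq:alpha}. So $\dim W_d=\dim W_{N-d}$, which is the symmetry.
The operator $D$ maps $W_d$ to $W_{d-1}$, and by the Main Lemma it is
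injective for $d>N/2$. So the sequence weakly decreases from the middle on.
By symmetry, it is unimodal. \qed

\section{Strict unimodality}\label{s:strict}

\noindent
The plan of this section is the additivity argument of Pak and
Panova~\cite{PP2}, in the form given to it by Chen and Jia~\cite{CJ}. We
identify the differences $p_n-p_{n-1}$ with dimensions of kernels, and then
multiply elements of these kernels. Every step is proved below.

\subsection{The kernel of $D$}
The proof of the Main Lemma also handles powers of~$D$.

\begin{lemma}\label{l:power}
In Lemma~\ref{l:main}, the hypothesis $Df=0$ can be weakened to
$D^{2d-N}f=0$.
\end{lemma}

\begin{proof}
Keep $F$ and $z_i$ as in~\eqref{eq:F} and~\eqref{eq:z}. Formula
\eqref{eq:taylor} with $s=1/t$ gives
$$
f\Bigl(\frac1{t+a_1},\ldots,\frac1{t+a_\ell}\Bigr)
\,=\,\sum_{j=0}^{2d-N-1}\frac{t^{-j}}{j!}\,(D^jf)(z_1,\ldots,z_\ell).
$$
The term with index $j$ is $O(t^{-j-2(d-j)})=O(t^{j-2d})$, and
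$j-2d\le-N-1$. Thus $F(t)=O(t^{-1})$, and $f=0$ as before.
\end{proof}

Denote by $K_n(\ell,m)$ the kernel of $D$ on $V_n(\ell,m)$. The next
statement is a form of the Cayley--Sylvester formula.

\begin{cor}\label{c:ker}
For $1\le n\le\ell m/2$, we have
$\dim K_n(\ell,m)=p_n(\ell,m)-p_{n-1}(\ell,m)$.
\end{cor}

\begin{proof}
Put $N=\ell m$ and $d=N-n+1$. The map $D^{2d-N}:V_d\to V_{n-1}$ is injective
by Lemma~\ref{l:power}. The two spaces have equal dimension, so it is
surjective. Its last factor $D:V_n\to V_{n-1}$ is then surjective as well.
\end{proof}

\subsection{Widening the rectangle}
Call $(\ell,m)$ \emph{strict} if $p_{n-1}(\ell,m)<p_n(\ell,m)$ for all
$2\le n\le\ell m/2$. By Corollary~\ref{c:ker}, this means that
$K_n(\ell,m)\ne0$ for these~$n$. Conjugation of partitions shows that
$(\ell,m)$ is strict if and only if $(m,\ell)$ is.

\begin{lemma}\label{l:widen}
Let $\ell\ge2$. Put $c=2$ if $\ell$ is even, and $c=4$ if $\ell$ is odd.
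If $m>c$ and $(\ell,m)$ is strict, then $(\ell,m+c)$ is strict.
\end{lemma}

\begin{proof}
Let $g$ be the sum, over all permutations of the variables, of
\begin{align*}
&(x_1-x_2)^2(x_3-x_4)^2\cdots(x_{\ell-1}-x_\ell)^2 &&\text{if $\ell$ is even,}\\
&(x_1-x_2)^2(x_2-x_3)^2\cdots(x_{\ell-1}-x_\ell)^2(x_\ell-x_1)^2 &&\text{if $\ell$ is odd.}
\end{align*}
Then $g\in K_h(\ell,c)$, where $h=c\ell/2$. Also $g\ne0$, because $g$ is
positive at any point with distinct coordinates.

Let $2\le n\le\ell m/2+h$. If $n\le\ell m/2$, then $K_n(\ell,m+c)$ contains
$K_n(\ell,m)\ne0$. Otherwise $n>\ell m/2\ge h+1$, so that
$2\le n-h\le\ell m/2$. In this case $K_n(\ell,m+c)$ contains
$g\cdot K_{n-h}(\ell,m)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:strict}}
By symmetry of the sequence, it suffices to show that $(m,m)$ is strict.
Apply Lemma~\ref{l:widen}, conjugate, and apply it again. For $m\ge5$, this
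shows that strictness of $(m,m)$ implies that of $(m+2,m+2)$ when $m$ is
even, and that of $(m+4,m+4)$ when $m$ is odd. Every $m\ge7$ is reached in
this way from $5$, $7$ or~$8$. For these three values,
expanding~\eqref{eq:qbin} gives the following lists of $p_n(m,m)$, for
$1\le n\le m^2/2$:
$$
\begin{array}{ll}
m=5: & 1,\,2,\,3,\,5,\,7,\,9,\,11,\,14,\,16,\,18,\,19,\,20;\\[3pt]
m=7: & 1,\,2,\,3,\,5,\,7,\,11,\,15,\,20,\,26,\,34,\,42,\,53,\,63,\,75,\,87,\,100,\\
     & 112,\,125,\,136,\,146,\,155,\,162,\,166,\,169;\\[3pt]
m=8: & 1,\,2,\,3,\,5,\,7,\,11,\,15,\,22,\,28,\,38,\,48,\,63,\,77,\,97,\,116,\,141,\,164,\,194,\\
     & 221,\,255,\,284,\,319,\,348,\,383,\,409,\,440,\,461,\,486,\,499,\,515,\,519,\,526.
\end{array}
$$
All three lists are strictly increasing. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
The original proof of Theorem~\ref{t:main} in~\cite{PP1} uses an identity of
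Littlewood for Kronecker products and an analysis of Littlewood--Richardson
tableaux. The final remarks of that paper report a proof by Shareshian, who
used flags over finite fields to reduce the statement to Sylvester's theorem.
Hemminger, Landesman and Yao~\cite{HLY} derived the case $r=1$ from their work
on edge posets.

A quicker reduction is available from a formula of Dousse and
Kim~\cite[\S2]{DK}, stated for overpartitions:
$$
\sum_n p_n(\ell,m,r)\,q^n\,=\,q^{\binom{r+1}{2}}\binom{m}{r}_q
\binom{\ell+m-r}{m}_q .
$$
The bijection in \S\ref{ss:proof} is the usual splitting of an overpartition
which underlies this formula. To finish along this route, one needs
Sylvester's theorem, and also the fact that products preserve symmetry and
unimodality of polynomials with nonnegative coefficients. The short proofs of
Sylvester's theorem known to us introduce two operators, compute their
commutator, and then extract a rank statement from it; see~\cite{Pro,Syl},
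and~\cite[\S2.1]{AMZ} for a recent account. The Main Lemma replaces all of
these steps.

\subsection{}
The statements of Lemmas~\ref{l:main} and~\ref{l:power} are not new. They are
dual forms of Stanley's theorem that monomial complete intersections have the
strong Lefschetz property~\cite{S1}. Elementary proofs of a different kind
were given by Reid, Roberts and Roitman~\cite{RRR}, and by Phuong and
Tran~\cite{PT}. Restricting an equivariant injection to the invariants of a
group is also a standard way to prove unimodality, see~\cite{S2}.

The substitution~\eqref{eq:F} dates from the nineteenth century. An element
of $K_n(\ell,m)$ is a semi-invariant of a binary form of degree~$\ell$,
written in terms of the roots. Formula~\eqref{eq:F} is the rule which turns
it into a covariant, of order $\ell m-2n$; see~\cite{BP}. In this language,
the Main Lemma is the classical remark that the order of a covariant cannot be
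negative, with symmetry in the roots no longer required. We have not seen
unimodality proved directly from this rule, although the argument is simple
enough that it may have been noticed before.

\subsection{}
The general lemma behind the proof in~\cite{PP1} also follows from
Lemma~\ref{l:main}. It says that for $\la,\mu\vdash n$, the sums of products
of Littlewood--Richardson coefficients
$$
a_k(\la,\mu)\,=\sum_{\al\vdash k,\ \beta\vdash n-k}
c^{\la}_{\al\beta}\,c^{\mu}_{\al\beta},\qquad 0\le k\le n,
$$
are symmetric and unimodal. Let $M=S^\la\otimes S^\mu$ be the tensor product
of two real Specht modules. Consider the $S_n$-equivariant $M$-valued
polynomials in $x_1,\ldots,x_n$ which are homogeneous of degree~$k$ and have
all $\deg_i\le1$. Such a polynomial is determined by its coefficient at
$x_1\cdots x_k$, which can be any vector fixed by $S_k\times S_{n-k}$. By the
restriction rule for Specht modules, these vectors form a space of dimension
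$a_k(\la,\mu)$. Symmetry is now clear, and unimodality follows by applying
Lemma~\ref{l:main} to each coordinate.

\subsection{}
The proof of Theorem~\ref{t:strict} in~\cite{PP1} relies on a character
criterion for positivity of Kronecker coefficients, on analytic estimates of
Almkvist, and on computation for $7\le m\le26$. The extension to all
rectangles with $\ell,m\ge8$ was obtained in~\cite{PP2} from the semigroup
property of Kronecker coefficients. Zanello~\cite{Zan} and Dhand~\cite{Dha}
reproved it using O'Hara's decomposition, and Chen and Jia~\cite{CJ} replaced
the semigroup property by multiplication of semi-invariants.
Lemma~\ref{l:widen} is a variant of their argument, and the polynomials $g$
are classical symmetrized graph monomials. The simplification in
Section~\ref{s:strict} lies in the direct proof of Corollary~\ref{c:ker}.

{\footnotesize
\begin{thebibliography}{AMZ}

\bibitem[AMZ]{AMZ}
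H.-Z.~Ai, L.~Mu and B.-X.~Zhu,
Proof of a nonnegativity conjecture of Prellberg--Stanton,
{\tt arXiv:2610.18377}.

\bibitem[BP]{BP}
W.~S.~Burnside and A.~W.~Panton,
\emph{The Theory of Equations, with an Introduction to the Theory of Binary
Algebraic Forms}, Vol.~2, Dover reprint, New York, 1960.

\bibitem[CJ]{CJ}
W.~Y.~C.~Chen and I.~D.~D.~Jia,
Semi-invariants of binary forms and Sylvester's theorem,
{\tt arXiv:2011.03458}.

\bibitem[Dha]{Dha}
V.~Dhand,
A combinatorial proof of strict unimodality for $q$-binomial coefficients,
{\tt arXiv:1402.1199}.

\bibitem[DK]{DK}
J.~Dousse and B.~Kim,
An overpartition analogue of $q$-binomial coefficients, II: combinatorial
proofs and $(q,t)$-log concavity, {\tt arXiv:1701.07915}.

\bibitem[HLY]{HLY}
D.~Hemminger, A.~Landesman and Z.~Yao,
Peckness of edge posets, {\tt arXiv:1501.04540}.

\bibitem[O'H]{OH}
K.~M.~O'Hara,
Unimodality of Gaussian coefficients: a constructive proof,
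\emph{J.~Combin. Theory, Ser.~A}~\textbf{53} (1990), 29--52.

\bibitem[PP1]{PP1}
I.~Pak and G.~Panova,
Unimodality via Kronecker products,
\emph{J.~Algebraic Combin.}~\textbf{40} (2014), 1103--1120;
{\tt arXiv:1304.5044}.

\bibitem[PP2]{PP2}
I.~Pak and G.~Panova,
Strict unimodality of $q$-binomial coefficients,
\emph{C.~R. Math. Acad. Sci. Paris}~\textbf{351} (2013), 415--418.

\bibitem[PT]{PT}
H.~V.~N.~Phuong and Q.~H.~Tran,
A new proof of Stanley's theorem on the strong Lefschetz property,
{\tt arXiv:2211.13548}.

\bibitem[Pro]{Pro}
R.~A.~Proctor,
Solution of two difficult combinatorial problems with linear algebra,
\emph{Amer. Math. Monthly}~\textbf{89} (1982), 721--734.

\bibitem[RRR]{RRR}
L.~Reid, L.~G.~Roberts and M.~Roitman,
On complete intersections and their Hilbert functions,
\emph{Canad. Math. Bull.}~\textbf{34} (1991), 525--535.

\bibitem[S1]{S1}
R.~P.~Stanley,
Weyl groups, the hard Lefschetz theorem, and the Sperner property,
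\emph{SIAM J. Algebraic Discrete Methods}~\textbf{1} (1980), 168--184.

\bibitem[S2]{S2}
R.~P.~Stanley,
Log-concave and unimodal sequences in algebra, combinatorics, and geometry,
\emph{Ann. New York Acad. Sci.}~\textbf{576} (1989), 500--535.

\bibitem[Syl]{Syl}
J.~J.~Sylvester,
Proof of the hitherto undemonstrated Fundamental Theorem of Invariants,
\emph{Philosophical Magazine}~\textbf{5} (1878), 178--188.

\bibitem[Zan]{Zan}
F.~Zanello,
Zeilberger's KOH theorem and the strict unimodality of $q$-binomial
coefficients, \emph{Proc. AMS}~\textbf{143} (2015), 2795--2799.

\end{thebibliography}
}

\end{document}
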